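\documentclass[aps,pra,onecolumn,amsmath,amssymb,a4paper]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\Me}{M_{\rm e}}
\newcommand{\Gr}{{\rm Gr}}

\begin{document}

\title{Many-Body Entanglement: Permutations and the Number of Replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Permutations of $M$ replicas of a quantum state can prove that local operations do not convert it into a given other state.
We determine how large $M$ has to be.
For any fixed number $N\ge3$ of $d$-level systems, $\exp[\Theta(d^2)]$ replicas are necessary and sufficient to exclude every conversion that is impossible even approximately.
The lower bound already holds for a qutrit and two $d$-level systems, where polynomially many replicas separate all equivalence classes.
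\end{abstract}

\maketitle

Entangled states are compared by asking which of them can be turned into which others through stochastic local operations and classical communication (SLOCC).
For two parties one integer, the Schmidt rank, answers this question.
Three qubits already carry two inequivalent kinds of genuine entanglement \cite{DVC}, and four qubits carry infinitely many \cite{VDDV}.
Since a list of classes is out of reach for large systems, one looks for general criteria instead.

Mintert, Salwey and Buchleitner \cite{MSB} developed such a criterion, which they attribute to Ref.~\cite{origin}.
It uses $M$ replicas of an $N$-partite state and operators
\be
A=\sum_{\Pi_1,\dots,\Pi_N}\eta_{\Pi_1\dots\Pi_N}\ \Pi_1\otimes\dots\otimes\Pi_N\ ,
\label{eq:A}
\ee
where $\Pi_i$ permutes the replicas of the $i$-th subsystem and the coefficients $\eta$ are complex.
Such an operator commutes with $K^{\otimes M}$ for every local Kraus operator $K=F_1\otimes\dots\otimes F_N$. Therefore
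\be
A\ket{\Psi}^{\otimes M}=0\quad\mbox{and}\quad A\ket{\Phi}^{\otimes M}\neq0
\label{eq:cond}
\ee
exclude the conversion of $\ket\Psi$ into $\ket\Phi$.
We call $A$ an $M$-replica \emph{witness} against this conversion.
Ref.~\cite{MSB} constructs witnesses for several pairs of states, with at most six replicas for three qutrits, and leaves open whether the criterion is exhaustive.

Later work has approached such questions through polynomials.
Invariant polynomials distinguish the closed SLOCC orbits \cite{GW}, and non-membership in an orbit closure always has a representation-theoretic obstruction \cite{BI}.
Complete multi-copy hierarchies are also known for separability \cite{Fraser} and for a problem of deterministic conversion \cite{CGR}.
Much less is known about the size of the obstructions.
General upper bounds on their degree are exponential in the dimension of the group \cite{Derksen,Kadish}, and thus in $d^2$ for $d$-level subsystems.
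The closest lower bound known to us is due to Derksen and Makam \cite{DM}.
It concerns a related quantity, the degree of the invariants that define the null cone, and its exponent is linear in $d$.
Deciding containment of tensor orbit closures is NP-hard \cite{BILPS}, but this gives no unconditional bound on degrees.

We show here that the quadratic exponent is the correct one for the permutation criterion.
For local dimensions $d_1,\dots,d_N$, let $\Mc(d_1,\dots,d_N)$ be the least $M$ that provides a witness against every conversion that is impossible even approximately.
Our main result is
\be
\frac{1-\ln2}{49}-o(1)\ \le\ \frac{\ln\Mc(3,d,d)}{d^2}\ \le\ \ln4+o(1)\ ,
\label{eq:main}
\ee
together with its many-body extension: there are absolute constants $c_0>0$ and $d_0$ such that
\be
e^{c_0Nd^2}\ \le\ \Mc(\underbrace{d,\dots,d}_{N})\ \le\ N^{Nd^2}
\qquad\mbox{for all } N\ge3,\ d\ge d_0\ .
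\label{eq:mainN}
\ee
We first derive the upper bounds, which combine standard facts and settle the question of Ref.~\cite{MSB}.
We then turn to the lower bounds, which are the new part.
We also show that the least $M$ that separates all inequivalent states, denoted $\Me$, is only polynomial in $d$ for the systems in Eq.~\eqref{eq:main}.

%------------------------------------------------------------------------

\section{Replicas and witnesses}

States are unnormalized vectors in $\cH=\C^{d_1}\otimes\dots\otimes\C^{d_N}$.
We write $\cR(\Psi)$ for the cone of \emph{reachable} states $K\ket\Psi$, and $\overline\cR(\Psi)$ for its closure, the approximately reachable states.
Since $\cR(\Psi)$ is the image of a polynomial map, its Euclidean and Zariski closures agree.
The equivalence class of $\ket\Psi$ is its orbit under $G=GL_{d_1}\times\dots\times GL_{d_N}$, and this orbit is dense in $\cR(\Psi)$.

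By continuity, there is never a witness against a target in $\overline\cR(\Psi)$.
For instance, no witness excludes the conversion of the $GHZ$ state into the $W$ state.
This is why $\Mc$ refers to approximate conversion.
In the definition of $\Me$, two states count as separated if there is a witness in at least one of the two directions.

\subsection{Permutations and polynomials}
\label{sec:poly}

The special form of Eq.~\eqref{eq:A} is no restriction.
\begin{quote}
{\bf (I)} \emph{The following are equivalent:
(a) there is an $M$-replica witness against the conversion of $\ket\Psi$ into $\ket\Phi$;
(b) some operator on $\cH^{\otimes M}$ annihilates $\ket\Theta^{\otimes M}$ for all $\Theta\in\cR(\Psi)$, but not $\ket\Phi^{\otimes M}$;
(c) some polynomial of degree at most $M$ in the amplitudes vanishes on $\cR(\Psi)$, but not at $\Phi$.}
\end{quote}

A witness commutes with every $K^{\otimes M}$, so (a) implies (b).
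A suitable component of the vector obtained by applying the operator in (b) to $\ket\Theta^{\otimes M}$ is a polynomial as in (c).

Now assume (c). Since $\cR(\Psi)$ is a cone, we may take the polynomial homogeneous.
After multiplication by a power of a linear form that is nonzero at $\Phi$, it has degree exactly $M$.
It is then a linear functional of $\ket\Theta^{\otimes M}$, so $\ket\Phi^{\otimes M}$ lies outside the span ${\cal S}$ of all $\ket\Theta^{\otimes M}$ with $\Theta\in\cR(\Psi)$.
The space ${\cal S}$ is invariant under every $K^{\otimes M}$ and its adjoint.
Hence the orthogonal projector $A$ onto ${\cal S}^\perp$ commutes with all $F_1^{\otimes M}\otimes\dots\otimes F_N^{\otimes M}$.
By Schur--Weyl duality on each subsystem, $A$ has the form of Eq.~\eqref{eq:A}, and it satisfies Eq.~\eqref{eq:cond}. This proves (I).

Because of (b), our lower bounds apply to any measurement on $M$ replicas that is required never to reject a reachable state.

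We will often choose the target in a subspace $P\cH$, where $P$ is a product of local projectors.
One has $P\cR(\Psi)=\cR(\Psi)\cap P\cH$, and polynomials pass between $\cH$ and $P\cH$ by restriction and by composition with $P$.
Both approximate reachability and the number of replicas can thus be determined within $P\cH$.
We may therefore give source and target different local dimensions and use rectangular Kraus operators.
For the same reason, $\Mc$ does not decrease when levels or subsystems are added.

\subsection{Completeness of the criterion}

Let $k_i=d_i^2-1$ and $k=\sum_ik_i$.
\begin{quote}
{\bf (II)} \emph{A witness exists for some $M$ if and only if $\Phi\notin\overline\cR(\Psi)$, and any two inequivalent states are separated. More precisely,}
\be
\Me\ \le\ \Mc\ \le\ \frac{k!}{k_1!\cdots k_N!}\ \le\ N^{k}\ .
\label{eq:upper}
\ee
\end{quote}

The argument is the usual one for orbit closures, see Ref.~\cite{Kadish}.
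The operators $F_1\otimes\dots\otimes F_N$ form the cone over a Segre variety, whose degree is the multinomial coefficient in Eq.~\eqref{eq:upper}.
The set $\overline\cR(\Psi)$ is the closure of its image under the linear map $K\mapsto K\ket\Psi$.
Passing to the closure of a linear image does not increase the degree, and a variety of degree $\delta$ is the common zero set of polynomials of degree at most $\delta$ \cite{Heintz}.
Statement (I) now gives the bound on $\Mc$.

An orbit is open in its closure, so distinct orbits have distinct closures.
Of two inequivalent states, at least one is therefore not approximately reachable from the other, and $\Me\le\Mc$ follows.

Eq.~\eqref{eq:upper} contains the upper bound in Eq.~\eqref{eq:mainN}.
It also gives $\Mc(3,d,d)\le(2d^2+6)^8\,4^{d^2}$, which is the upper bound in Eq.~\eqref{eq:main}.

%------------------------------------------------------------------------

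\section{Replica numbers of many-body states}

We start with two parties, where Eq.~\eqref{eq:upper} is far too pessimistic.
We then add one qutrit and find that its exponent becomes correct up to a constant factor.
After a comparison with the equivalence problem, we pass to arbitrarily many parties.

\subsection{The bipartite case as a benchmark}

If $\ket\Psi$ has Schmidt rank $r$, then $\cR(\Psi)$ is the set of amplitude matrices of rank at most $r$.
Its ideal is generated by the minors of size $r+1$.
By (I), every unreachable target requires exactly $r+1$ replicas.
The antisymmetrizers of Ref.~\cite{MSB} are thus optimal, and $\Mc(d,d)=d$.

\subsection{A qutrit and two large subsystems}
\label{sec:three}

Fix $n\ge1$ and put
\be
u=n+1\ ,\quad v=n\ ,\quad q=2n-1\ ,\quad p=n+2\ ,\quad a=u+q=3n\ ,\quad b=v+p=2n+2\ .
\ee
These numbers satisfy
\be
3uv=uq+vp+1\ .
\label{eq:one}
\ee
Our source state is
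\be
\ket{\Psi_n}=\sum_{k=1}^3\ket k\otimes\Bigl(\sum_{i=1}^{q}\ket{i}\otimes\ket{i,k}+\sum_{j=1}^{p}\ket{j,k}'\otimes\ket{j}'\Bigr)\ ,
\label{eq:source}
\ee
where primed and unprimed vectors span orthogonal subspaces.
Its local dimensions are $3$, $q+3p=5n+5$ and $3q+p=7n-1$.
In the first term the qutrit is maximally entangled with the third party, and in the second term with the second party.
In each term the two large parties share a further maximally entangled pair.
States of this kind describe slice rank in Ref.~\cite{BILPS}.
The targets are taken from $\cT=\C^3\otimes\C^a\otimes\C^b$.

\begin{quote}
{\bf (III)} \emph{The states in $\cT$ that are reachable from $\ket{\Psi_n}$ form a closed irreducible hypersurface $X$.
Almost every state of $\cT$ is therefore not even approximately reachable.
Each such state has an $M$-replica witness if and only if $M\ge D_n$, where $D_n$ is the degree of $X$, and}
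\be
\ln D_n\ \ge\ (1-\ln2)\,n^2-O(n\ln n)\ .
\label{eq:Dn}
\ee
\end{quote}

For $n=\lfloor d/7\rfloor\ge3$ all local dimensions are at most $d$, so (III) implies the lower bound in Eq.~\eqref{eq:main}.
In this subsection we show that $X$ is an irreducible hypersurface.
The claim on witnesses then follows from (I), because every polynomial that vanishes on $X$ is a multiple of its irreducible equation $f$.
Eq.~\eqref{eq:Dn} is proved in Sec.~\ref{sec:degree}.

Write a target as a triple $(\Phi_1,\Phi_2,\Phi_3)$ of $a\times b$ matrices.
Kraus operators of the two large parties turn Eq.~\eqref{eq:source} into
\be
\Phi_k=S\,T_k+S_k\,T\ ,
\label{eq:ST}
\ee
with arbitrary matrices $S$, $T_k$, $S_k$, $T$ of sizes $a\times q$, $q\times b$, $a\times p$, $p\times b$.
An operator on the qutrit only replaces the $S_k$ and $T_k$ by linear combinations, so Eq.~\eqref{eq:ST} describes all of $X$.
Equivalently, $\Phi\in X$ if and only if there are subspaces $U\subset\C^a$ and $V\subset\C^b$ of dimensions $u$ and $v$ with
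\be
x^T\Phi_k\,y=0\qquad\mbox{for all } x\in U,\ y\in V,\ k=1,2,3\ .
\label{eq:block}
\ee
Given Eq.~\eqref{eq:ST}, one chooses $U\subseteq\ker S^T$ and $V\subseteq\ker T$.
Conversely, in bases adapted to $U$ and $V$, Eq.~\eqref{eq:block} says that
\be
\Phi_k=\begin{pmatrix}0&Y_k\\ Y_k'&*\end{pmatrix}
\label{eq:form}
\ee
with a zero block of size $u\times v$.
This is the sum of a matrix supported on the last $q$ rows and a matrix supported on the last $p$ columns, as in Eq.~\eqref{eq:ST}.

Let $Z$ be the set of triples $(U,V,\Phi)$ that obey Eq.~\eqref{eq:block}.
This is Schofield's incidence variety \cite{Schofield} for the quiver with two vertices and three parallel arrows.
It is a vector bundle of rank $3ab-3uv$ over the product of Grassmannians $B=\Gr(u,a)\times\Gr(v,b)$.
By Eq.~\eqref{eq:one},
\be
\dim B=uq+vp=3uv-1\ ,\qquad \dim Z=\dim\cT-1\ .
\ee
Since $B$ is projective and $Z$ is irreducible, the image $X$ of the projection $\pi:Z\to\cT$ is closed and irreducible.
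We now show that $X$ has codimension one, and that a general $\Phi\in X$ determines $U$ and $V$.

The group $GL_a\times GL_b$ acts on $Z$ and is transitive on $B$.
At $z=(U,V,\Phi)$, the image of $d\pi$ is therefore spanned by the fibre $Z_{U,V}$ and by the triples $(\xi\Phi_k+\Phi_k\xi')_k$ with arbitrary square matrices $\xi,\xi'$.
Let $C_z$ be the annihilator of this image under the pairing $\sum_k{\rm tr}(\Lambda_k^T\Phi_k)$.
In the bases of Eq.~\eqref{eq:form}, it consists of the triples $\Lambda$ that are supported on the upper left $u\times v$ block and satisfy
\be
\sum_kY_k'\,\Lambda_k^T=0\ ,\qquad\sum_k\Lambda_k^T\,Y_k=0\ .
\label{eq:conormal}
\ee
We have $C_z\neq0$ because $\dim Z<\dim\cT$.

For $\Lambda\ne0$, let $u'\ge1$ and $v'\ge1$ be the dimensions of the joint column space and the joint row space of $\Lambda_1,\Lambda_2,\Lambda_3$.
Up to scale, the triples with given $u'$ and $v'$ depend on at most $u'(u-u')+v'(v-v')+3u'v'-1$ parameters.
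For each of them, Eq.~\eqref{eq:conormal} imposes $qu'$ independent linear conditions on the $Y_k'$, and $pv'$ on the $Y_k$.
The pairs $(\Phi,[\Lambda])$ of this type thus form a set of dimension at most $\dim Z_{U,V}+\epsilon$, with
\be
\epsilon=u'(u-u')+v'(v-v')+3u'v'-1-qu'-pv'\ .
\ee
Inserting $u'=n+1-s$ and $v'=n-t$ gives
\be
\epsilon=-t\,u'-(s-t)^2\ .
\ee
This is negative unless $s=t=0$, and in that case it vanishes.
For general $\Phi\in Z_{U,V}$ the projective space of $C_z$ is consequently finite, so it is a single point $[\Lambda]$.
Moreover, this $\Lambda$ has joint column space $U$ and joint row space $V$.
By the group action, the same holds on a dense open subset $Z^\circ$ of $Z$.

On $Z^\circ$ the differential $d\pi$ has rank $\dim\cT-1$, so $X$ is a hypersurface $\{f=0\}$ with irreducible $f$.
A general point $\Phi\in X$ is smooth and lies outside the lower-dimensional set $\pi(Z\setminus Z^\circ)$.
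For every preimage $z$ of such a point, $C_z$ is spanned by the gradient of $f$ at $\Phi$.
The spaces $U$ and $V$ are then the joint column and row spaces of this gradient.
The preimage is unique, and $\pi:Z\to X$ is birational.

\subsection{Counting the replicas}
\label{sec:degree}

We compute $D_n$ by Schubert calculus, in the way Refs.~\cite{CB,DSW} count subrepresentations of quivers.
A cohomological formula for the degrees of such loci is given in Ref.~\cite{Fei}.
What we need is a lower bound on the growth.
It comes from our choice of $u,v,q,p$, which makes part of the answer a sum of squares.
Standard facts on Schur functions $s_\alpha$ are taken from Refs.~\cite{Macdonald,Fulton}.

Let $x_1,\dots,x_u$ and $y_1,\dots,y_v$ be the Chern roots of the duals of the two tautological bundles on $B$.
Let $\theta$ be the hyperplane class of $\mathbb P(\cT)$.
Eq.~\eqref{eq:block} defines $\mathbb P(Z)\subset B\times\mathbb P(\cT)$ as the transversal zero locus of a section of a bundle of rank $3uv$.
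Its class is $\prod_{i,j}(x_i+y_j+\theta)^3$.
Since $\pi$ is birational, the push-forward of this class to $\mathbb P(\cT)$ is $D_n\theta$.
Taking the term linear in $\theta$, we obtain
\be
D_n=3\int_BE^2\,\partial E\ ,\qquad E=\prod_{i,j}(x_i+y_j)\ ,\qquad\partial=\sum_i\frac{\partial}{\partial x_i}\ .
\ee
The dual Cauchy identity reads $E=\sum_\alpha s_{\tilde\alpha}(x)\,s_{\alpha'}(y)$.
Here $\alpha$ runs over the Young diagrams inside the rectangle with $n+1$ rows and $n$ columns, $\tilde\alpha$ is the complement of $\alpha$ in this rectangle, and $\alpha'$ is its transpose.
Hence
\be
D_n=3\sum_{\alpha,\beta,\gamma}\ \int_{\Gr(u,a)}s_{\tilde\alpha}\,s_{\tilde\beta}\,\partial s_{\tilde\gamma}\ \int_{\Gr(v,b)}s_{\alpha'}\,s_{\beta'}\,s_{\gamma'}\ .
\label{eq:exact}
\ee
The two integrals extract the coefficients of the rectangular diagrams $(q^u)$ and $(p^v)$, respectively.
The operator $\partial$ annihilates the Vandermonde determinant, so the bialternant formula gives
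\be
\partial s_\nu=\sum_i(\nu_i+u-i)\,s_{\nu-e_i}\ ,
\label{eq:partial}
\ee
where the sum runs over the rows $i$ from which a box can be removed.
All contributions to Eq.~\eqref{eq:exact} are therefore nonnegative.

As a check, Eq.~\eqref{eq:exact} gives $D_1=24$.
For $n=1$, Eq.~\eqref{eq:block} says that a span of four $3\times3$ matrices contains a matrix of rank one.
The equation of $X$ is then the Chow form of $\mathbb P^2\times\mathbb P^2$, which indeed has degree $4\cdot6$.

For general $n$ we keep only the staircase $\gamma=\tilde\gamma=(n,n-1,\dots,1,0)$.
In Eq.~\eqref{eq:partial} we keep only the term $i=1$.
It has the coefficient $2n$ and the diagram $\gamma^-=(n-1,n-1,n-2,\dots,1,0)$.
Both remaining integrals are Littlewood--Richardson coefficients of the same diagram
\be
\rho=(n,n,n-1,\dots,2,1)\ ,\qquad m=|\rho|=\tfrac12n(n+3)\ .
\ee

To see this for the first integral, let $W_\alpha$ denote the irreducible representations of $GL_u$.
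The integral of $s_{\tilde\alpha}s_{\tilde\beta}s_{\gamma^-}$ is the multiplicity of $\det^q$ in $W_{\tilde\alpha}\otimes W_{\tilde\beta}\otimes W_{\gamma^-}$.
We have $W_{\tilde\alpha}\cong W_\alpha^*\otimes\det^n$ and $2n-q=1$.
So this is the multiplicity of $W_{\gamma^-}\otimes\det=W_\rho$ in $W_\alpha\otimes W_\beta$, which is $c^\rho_{\alpha\beta}$.

In the second integral we transpose all diagrams.
It becomes the coefficient of the rectangle with $n+2$ rows and $n$ columns in $s_\alpha s_\beta s_\gamma$.
The complement of $\gamma$ in this rectangle is again $\rho$, so this coefficient is $c^\rho_{\alpha\beta}$ as well.

Every pair with $c^\rho_{\alpha\beta}\ne0$ has $\alpha,\beta\subseteq\rho$, and thus occurs in Eq.~\eqref{eq:exact}. We conclude that
\be
D_n\ \ge\ 6n\sum_{\alpha,\beta}\bigl(c^\rho_{\alpha\beta}\bigr)^2\ .
\label{eq:squares}
\ee

Such sums can be estimated with symmetric groups, as in Ref.~\cite{PPY}.
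Restricting the irreducible representation $[\rho]$ of $S_m$ to $S_j\times S_{m-j}$ gives
$\dim[\rho]=\sum_{|\alpha|=j,\,|\beta|=m-j}c^\rho_{\alpha\beta}\dim[\alpha]\dim[\beta]$.
We apply the Cauchy--Schwarz inequality, using $\sum_{|\alpha|=j}(\dim[\alpha])^2=j!$, and then sum over $j$:
\be
\sum_{\alpha,\beta}\bigl(c^\rho_{\alpha\beta}\bigr)^2\ \ge\ \sum_{j=0}^m\frac{(\dim[\rho])^2}{j!\,(m-j)!}=\frac{2^m\,m!}{h_\rho^2}\ .
\label{eq:CS}
\ee
Here $h_\rho=m!/\dim[\rho]$ is the product of the hook lengths.
The first row of $\rho$ has the hooks $2n,2n-2,\dots,2$, and the other rows form a staircase. Thus
\be
h_\rho=2^n\,n!\,\prod_{i=1}^n(2i-1)^{n+1-i}\ .
\ee
Stirling's formula and $\int_0^1(1-x)\ln x\,dx=-3/4$ give, up to terms $O(n\ln n)$,
\be
\ln(2^m m!)=n^2\ln n-\tfrac12n^2\ ,\qquad 2\ln h_\rho=n^2\ln(2n)-\tfrac32n^2\ .
\ee
The difference is $(1-\ln2)n^2$.
With Eqs.~\eqref{eq:squares} and \eqref{eq:CS} this proves Eq.~\eqref{eq:Dn}, and completes the proof of (III).

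\subsection{Equivalence vs.\ conversion}

In the same systems, separating equivalence classes requires far fewer replicas.
\begin{quote}
{\bf (IV)} \emph{For fixed $\ell$, the number $\Me(\ell,d,d)$ is bounded by a polynomial in $d$.
With $\delta=2d^3+\ell+1$ and $w=\ell^2+1$,}
\be
\Me(\ell,d,d)\ \le\ 2d^3\,(\delta^{w}+1)^{w}\ .
\label{eq:equiv}
\ee
\end{quote}

The reason is that equivalence of matrix tuples is a linear problem, as in the classical rank tests for simultaneous similarity \cite{Friedland}.
Only the $\ell^2$ parameters of the small party enter nonlinearly.

Let $M$ be the right-hand side of Eq.~\eqref{eq:equiv}, and suppose that $\Psi$ and $\Phi$ have no $M$-replica witness in either direction.
By (I), a polynomial of degree at most $M$ vanishes on the orbit $G\Psi$ if and only if it vanishes on $G\Phi$.
Both orbits are irreducible.
Given finitely many such polynomials, the same ones therefore vanish at a general point of either orbit.
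It is thus enough to find a dense subset ${\cal O}$ of $G\Psi$ that is described, within $\cH$, by a Boolean combination of equations of degree at most $M$.
A general point of $G\Phi$ then lies in ${\cal O}$, and the two states are equivalent.

Regard states as $\ell$-tuples of $d\times d$ matrices.
For a state $\Theta$, consider the linear map
\be
{\cal L}_\Theta:\ (P,Q)\mapsto(P\Psi_k-\Theta_kQ)_{k=1,\dots,\ell}
\ee
on pairs of $d\times d$ matrices.
Only $d^2$ of its columns depend on $\Theta$, so all of its minors have degree at most $d^2$ in $\Theta$.
Let $r$ be the rank of ${\cal L}_\Psi$, and let $f_i(\Theta)$ be the minors of size $r+1$.
They vanish on the orbit of $\Psi$ under the two large parties, because the rank is constant on this orbit.

Choose a nonzero minor of ${\cal L}_\Psi$ of size $r$.
Cramer's rule gives vectors, with entries of degree at most $d^2$ in $\Theta$, that lie in $\ker{\cal L}_\Theta$ whenever all $f_i(\Theta)$ vanish, and that span this kernel at $\Theta=\Psi$.
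Some constant linear combination $(P(\Theta),Q(\Theta))$ of them equals the pair of identity matrices at $\Theta=\Psi$.
The polynomial $J=\det P\,\det Q$ has degree at most $2d^3$, and $J(\Psi)=1$.
If all $f_i(\Theta)$ vanish and $J(\Theta)\neq0$, then $\Theta_k=P\Psi_kQ^{-1}$ for all $k$.

Now let ${\cal O}$ consist of the states $\Theta$ for which the system
\be
f_i(g\Theta)=0\quad\mbox{for all } i\ ,\qquad y\,\det(g)\,J(g\Theta)=1
\label{eq:system}
\ee
has a solution, where $y\in\C$ and $g$ is an $\ell\times\ell$ matrix acting on the first party.
By the preceding paragraph, ${\cal O}\subseteq G\Psi$.
The set ${\cal O}$ is invariant under invertible operators of the first party, and it contains the dense subset $J\ne0$ of the orbit of $\Psi$ under the other two parties.
It is therefore dense in $G\Psi$.

Eq.~\eqref{eq:system} has $w$ unknowns and degree at most $\delta$ in them.
Koll\'ar's Nullstellensatz \cite{Kollar} states that polynomials $R_i$ of degree at most $\delta\ge3$ in $w$ variables have no common zero if and only if $\sum_iR_iR_i'=1$ for some polynomials $R_i'$ with $\deg R_iR_i'\le\delta^w$.
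In our case this is a system of at most $(\delta^w+1)^w$ linear equations for the coefficients of the $R_i'$.
Its entries have degree at most $2d^3$ in $\Theta$.
Whether it is solvable depends only on which minors of its augmented matrix vanish, and these minors have degree at most $M$.
This is the required description of ${\cal O}$, and (IV) follows.

\subsection{$N$-partite systems}

To obtain an exponent proportional to $N$, we arrange $L$ copies of the tripartite system in a $W$-type superposition.
The degrees of the copies then multiply.
\begin{quote}
{\bf (V)} \emph{For $n\ge3$, $d\ge7n$, $L\ge3$ and $N\ge3L$,}
\be
\Mc(\underbrace{d,\dots,d}_N)\ \ge\ \Bigl(\frac{D_n}{3ab}\Bigr)^{L}\ .
\label{eq:power}
\ee
\end{quote}

With Eq.~\eqref{eq:Dn}, $n=\lfloor d/7\rfloor$ and $L=\lfloor N/3\rfloor$, this gives the lower bound in Eq.~\eqref{eq:mainN} for $N\ge9$.
For $3\le N\le8$ that bound follows from Eq.~\eqref{eq:main}.

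For the proof it suffices to take $N=3L$ parties, divided into $L$ groups of three.
For vectors $\xi_j$ and $\omega_j$ of the $j$-th group, put
\be
{\cal W}(\xi;\omega)=\sum_{j=1}^L\omega_1\otimes\dots\otimes\omega_{j-1}\otimes\xi_j\otimes\omega_{j+1}\otimes\dots\otimes\omega_L\ .
\ee
We give each party in Eq.~\eqref{eq:source} an additional level $\ket0$.
The source is ${\cal W}(\xi;\omega)$ with all $\xi_j=\ket{\Psi_n}$ and all $\omega_j=\ket{000}$.
Its local dimensions are at most $7n$.
The images of the additional levels can be chosen freely.
The reachable states in $\cT^{\otimes L}$ are therefore exactly the ${\cal W}(\xi;\omega)$ with $\xi_j\in X$ and with product vectors $\omega_j\in\cT$.

Let $\varphi=\ket{111}\in\cT$, and let $\Delta$ be the degree of $f$ in the amplitude of $\varphi$.
Local permutations of basis vectors preserve $X$, so $f$ has this same degree in each of the $3ab$ amplitudes.
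Hence $\Delta\ge D_n/(3ab)$.
Since $f$ is irreducible, there is a nonzero $\zeta\perp\varphi$ for which $t\mapsto f(\zeta+t\varphi)$ has degree $\Delta$ and distinct roots $\tau_1,\dots,\tau_\Delta$.
For $\zeta_j=\kappa^j\zeta$ with $\kappa\neq0$, the corresponding roots are $\kappa^j\tau_i$, by homogeneity.
We choose $\kappa$ such that the $\Delta^L$ sums $\sum_j\kappa^j\tau_{i_j}$ are distinct, which excludes only finitely many values.
Let $\Sigma$ be the set of these sums, and consider the line of targets
\be
\Phi(s)={\cal W}(\zeta_1,\dots,\zeta_L;\varphi,\dots,\varphi)+s\,\varphi^{\otimes L}\ .
\ee
For $s\in\Sigma$ this state is reachable, with $\xi_j=\zeta_j+\kappa^j\tau_{i_j}\varphi$ and $\omega_j=\varphi$.
A polynomial of degree less than $\Delta^L$ that vanishes on the reachable states thus vanishes on the whole line.
By (I), Eq.~\eqref{eq:power} follows once we show that $\Phi(s)$ is approximately reachable only for $s\in\Sigma$.

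Suppose that reachable states ${\cal W}(\xi^{(r)};\omega^{(r)})$ converge to $\Phi(s)$ as $r\to\infty$.
By density we may assume all $\omega_j^{(r)}$ nonzero.
Since $X$ is a cone, we may normalize them and, after passing to a subsequence, assume that they converge to unit vectors $\omega_j$.
Let $Q_j$ project onto the orthogonal complement of $\omega_j$ in the $j$-th group.
The analogous projectors of any two different groups jointly annihilate ${\cal W}(\xi^{(r)};\omega^{(r)})$.
In the limit,
\be
Q_jQ_l\,\Phi(s)=0\qquad\mbox{for } j\ne l\ .
\label{eq:QQ}
\ee
Projecting a third group onto $\zeta$ turns Eq.~\eqref{eq:QQ} into $Q_j\varphi\otimes Q_l\varphi=0$.
So $Q_j\varphi\neq0$ can hold for at most one $j$.
If it held for one $j$, then for $l\neq j$ we would have $Q_l\varphi=0$ and $Q_l\zeta_l=\zeta_l$.
The left-hand side of Eq.~\eqref{eq:QQ} would then be the nonzero tensor product of $Q_j\varphi$, $\zeta_l$ and copies of $\varphi$.
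Hence every $\omega_j$ equals $\varphi$ up to a phase, which we absorb in the $\xi^{(r)}$.

The product vectors $\omega_j^{(r)}$ now converge to $\varphi$.
They can be mapped exactly onto $\varphi$ by invertible local operators that converge to the identity.
These operators preserve $X$ and do not change the limit, so we may assume $\omega_j^{(r)}=\varphi$.
Write $\xi_j^{(r)}=\zeta_j^{(r)}+t_j^{(r)}\varphi$ with $\zeta_j^{(r)}\perp\varphi$.
Convergence to $\Phi(s)$ then means
\be
\zeta_j^{(r)}\to\zeta_j\ ,\qquad\sum_jt_j^{(r)}\to s\ .
\ee
Each $t_j^{(r)}$ is a root of $t\mapsto f(\zeta_j^{(r)}+t\varphi)$, and the coefficient of $t^\Delta$ has a nonzero limit.
The $t_j^{(r)}$ are therefore bounded and accumulate only at the numbers $\kappa^j\tau_i$.
This gives $s\in\Sigma$ and completes the proof of (V).

%------------------------------------------------------------------------

\section{Outlook}

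The permutation criterion detects every conversion that is impossible even approximately, and for a fixed number $N\ge3$ of parties it needs $\exp[\Theta(d^2)]$ replicas to do so.
By (I), the same number is the degree needed to define closures of tensor orbits by polynomial equations.
The general upper bounds on this degree thus have the correct order in the exponent, even for tensors with only three slices.
The lower bound concerns tests that never reject a reachable state.
It does not limit statistical tests that tolerate errors of both kinds.

We have not closed the factor $\ln N$ between the two exponents in Eq.~\eqref{eq:mainN}, and the constants in Eq.~\eqref{eq:main} are far apart.
Our lower bounds also say nothing about $\Me$.
Statement (IV), whose exponent we have not optimized, shows that $\Me$ can be much smaller than $\Mc$.
Our methods do not decide whether such a gap persists when all three subsystems are large.

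\begin{thebibliography}{99}

\bibitem{DVC} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A {\bf 62}, 062314 (2000).

\bibitem{VDDV} F. Verstraete, J. Dehaene, B. De Moor, and H. Verschelde, Phys. Rev. A {\bf 65}, 052112 (2002).

\bibitem{MSB} F. Mintert, B. Salwey, and A. Buchleitner, \emph{Many-body entanglement: Permutations and equivalence classes}, arXiv:1109.6337.

\bibitem{origin} Phys. Rev. A {\bf 77}, 052304 (2008), as cited in Ref.~\cite{MSB}.

\bibitem{GW} G. Gour and N. R. Wallach, \emph{Classification of multipartite entanglement in all dimensions}, arXiv:1304.7259.

\bibitem{BI} P. B\"urgisser and C. Ikenmeyer, \emph{Explicit lower bounds via geometric complexity theory}, in Proc. 45th ACM Symposium on Theory of Computing (2013).

\bibitem{Fraser} T. C. Fraser, V. Blakaj, R. Rubboli, F. Huber, and M. Fanizza, \emph{Complete entanglement detection using polynomial invariants}, arXiv:2606.16712.

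\bibitem{CGR} A. van Cleemput, O. G\"uhne, and A. Rico, \emph{Entanglement measures and LOCC conversion criteria from Schur-Weyl duality}, arXiv:2610.37785.

\bibitem{Derksen} H. Derksen, Proc. Amer. Math. Soc. {\bf 129}, 955 (2001).

\bibitem{Kadish} H. Kadish, \emph{Polynomial bounds for invariant functions separating orbits}, arXiv:1005.3082.

\bibitem{DM} H. Derksen and V. Makam, \emph{An exponential lower bound for the degrees of invariants of cubic forms and tensor actions}, arXiv:1902.10773.

\bibitem{BILPS} M. Bl\"aser, C. Ikenmeyer, V. Lysikov, A. Pandey, and F.-O. Schreyer, \emph{Variety membership testing, algebraic natural proofs, and geometric complexity theory}, arXiv:1911.02534.

\bibitem{Heintz} J. Heintz, Theoret. Comput. Sci. {\bf 24}, 239 (1983).

\bibitem{Schofield} A. Schofield, Proc. London Math. Soc. {\bf 65}, 46 (1992).

\bibitem{CB} W. Crawley-Boevey, Bull. London Math. Soc. {\bf 28}, 363 (1996).

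\bibitem{DSW} H. Derksen, A. Schofield, and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, arXiv:math/0507393.

\bibitem{Fei} J. Fei, \emph{On some quiver determinantal varieties}, arXiv:1405.6468.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995), Chap.~I.

\bibitem{Fulton} W. Fulton, \emph{Young Tableaux} (Cambridge University Press, 1997).

\bibitem{PPY} I. Pak, G. Panova, and D. Yeliussizov, \emph{On the largest Kronecker and Littlewood--Richardson coefficients}, arXiv:1804.04693.

\bibitem{Friedland} S. Friedland, Adv. Math. {\bf 50}, 189 (1983).

\bibitem{Kollar} J. Koll\'ar, J. Amer. Math. Soc. {\bf 1}, 963 (1988).

\end{thebibliography}

\end{document}
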